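# The sample complexity of sparse regression with missing covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sparse linear regression when each entry of the design is observed with probability ρ. The error bounds for the compensated matrix uncertainty selector of Rosenbaum and Tsybakov, and for its successors, grow with the norm of the signal and do not vanish with the noise. With unknown design covariance, the minimax rate was known only when the signal is at most of the order of the noise. We give one formula for the sample complexity at every signal-to-noise ratio. It is sharp up to constants whenever the target error is at most the noise level, and up to one logarithm in general. A polynomial-time estimator attains it without knowing the sparsity, noise level, signal norm or covariance. The formula has a phase transition. On one side the signal norm disappears from the rate, and noiseless signals are recovered exactly, even if almost every row lacks a relevant covariate. On the other side the signal-dependent term is unavoidable.

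## 1. Problem and results

### 1.1 Model

Let $y_i=\langle X_i,\theta\rangle+\xi_i$, $i=1,\dots,n$, with $(X_i,\xi_i)$ i.i.d. and $X_i\in\mathbb R^p$. Each entry $X_{ij}$ is observed with known probability $\rho\in(0,1]$, independently of everything else. Put $\pi=1-\rho$. The data are the $y_i$, the sets $O_i$ of observed coordinates, and the observed entries. Known unequal probabilities $\rho_j$ reduce to $\rho=\min_j\rho_j$ by random deletion.

We write $\|\cdot\|$ for the Euclidean norm, $\circ$ for the entrywise product, and $u_J$ for the restriction of $u$ to $J$. Fix $K\ge4$ and assume:

- $\theta$ has at most $s$ nonzero entries, $\|\theta\|\le R$, and $p\ge2s$.
- $\Sigma=\mathbb EXX^\top\succeq I/K$, and $\|\langle X,u\rangle\|_{\psi_2}\le K\|u\|$ for all $u$. The matrix $\Sigma$ is unknown.
- $\xi$ is centered and independent of $X$, with variance $\sigma^2\ge0$ and $\|\xi\|_{\psi_2}\le K\sigma$.

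Let $n^*(\varepsilon)$ be the least $n$ for which some estimator has $\mathbb P(\|\hat\theta-\theta\|\le\varepsilon)\ge0.9$ throughout this class. The minimax error is $e_n=\inf\{\varepsilon:n^*(\varepsilon)\le n\}$. Constants $c,C$, and those implied by $\asymp$, depend only on $K$ unless stated otherwise.

### 1.2 Previous results

Rosenbaum and Tsybakov [1, 2] corrected the bias of the observed Gram matrix. For fixed $\rho$ they obtained squared error of order $(1+\|\theta\|_1^2)s\log p/n$. Loh and Wainwright [3] and Belloni, Rosenbaum and Tsybakov [4] obtained bounds with $\|\theta\|$ in place of $\|\theta\|_1$.

For unknown $\Sigma$, Wang, Wang, Balakrishnan and Singh [5] proved the upper bound
$$\Big(\frac{\sigma^2}{\rho}+\frac{R^2}{\rho^2}\Big)\frac{s\log p}{n}\tag{1}$$
on the squared error, under sample-size conditions involving $\rho^{-3}$ and $\rho^{-4}$. Risebrow and Berrett [6] resolved a conjecture of [5] by showing that (1) is the minimax rate when $R\lesssim\sigma$ and $1<s^2\lesssim p$. For a known standard Gaussian design, Chandrasekher, El Alaoui and Montanari [7] obtained $(\sigma^2+\pi R^2)s\log p/(\rho n)$.

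The case $R\gg\sigma$, where missing entries do the most damage, remained open. The lower bounds in [5] contain a factor of the form $\min\{\sigma^2+\pi R^2,\ e^{c\pi s}\sigma^2\}$. The authors attribute its second term to the rows in which all relevant covariates are observed. Those rows cannot be identified without knowing the support. Descloux et al. [8] treat the other rows as sparse corruptions, which requires that they be few.

### 1.3 New results

For $1\le k\le p$ put $\ell_k=k\log(ep/k)$ and $d_k=s+\ell_k$. The sequence $\ell_k$ increases and $\ell_k/k$ decreases. Define
$$V=\frac{\sigma^2}{\rho}+\frac{\pi R^2}{\rho^2},\qquad A=1+\frac V{\varepsilon^2},\qquad B=1+\frac{\sigma^2}{\varepsilon^2},$$
$$\boxed{\,N(\varepsilon)=\max_{1\le k\le s}\ d_k\,\min\{A,\ \rho^{-(s-k+1)}B\}.\,}$$

**Theorem 1.**

1. Let $0<\varepsilon\le R$ and $n\ge CN(\varepsilon)$. With probability at least $0.9$, every iterate of the algorithm in Section 2 after round $\log_2((R+\sigma)/\varepsilon)+C$ is within $\varepsilon$ of $\theta$. Each round takes polynomial time. The algorithm uses only the data, $\rho$ and $K$.
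2. Let $0<\varepsilon\le cR$. If $\varepsilon\le\sigma$, then $n^*(\varepsilon)\asymp N(\varepsilon)$.
3. Let $0<\varepsilon\le cR$, with $\sigma\ge0$ arbitrary. Then $n^*(\varepsilon)\ge cN(\varepsilon)/\log(ep/s)$. If also $\rho\ge1/2$ and $N(\varepsilon)\ge sp^a$ for a fixed $a>0$, then $n^*(\varepsilon)\asymp N(\varepsilon)$, with constants depending also on $a$.

The lower bounds use Gaussian designs, so the theorem also holds for the Gaussian subclass. There some restriction in part 3 is necessary: if $\rho=1$ and $\sigma=0$, then $s+1$ rows determine $\theta$, whereas $N\asymp\ell_s$. This is the ultra-high-dimensional regime of Verzelen [9]. We do not determine the remaining logarithm outside the cases stated.

The $k$th term of $N$ corresponds to a signal with $s-k$ large coefficients and $k$ barely detectable ones. One can use all rows and pay $A$. Alternatively, one can use only the rows where the large coefficients' covariates are observed and pay $\rho^{-(s-k+1)}B$.

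Put $k_\pi=\min\{s,\lfloor1/\pi\rfloor\}$, with $k_\pi=s$ if $\pi=0$, and $d=s+k_\pi\log(ep/k_\pi)$.

**Corollary 2.**

(a) If $n\rho^s\ge Cd$ and $\sigma^2\rho^{-s}\le3V$, then
$$e_n^2\asymp\min\Big\{R^2,\ \frac{\sigma^2d}{n\rho^s}\Big\}.$$
If $\sigma=0$, the iterates converge geometrically to $\theta$ with probability at least $0.9$.

(b) Fix $\eta\in(0,1/2]$, and let $s\ge s_0(\eta)$ and $n\ge C\ell_s$. If $\sigma^2\rho^{-(1-\eta)s}\ge V$ or $n\rho^{(1-\eta)s}\le cs$, then, with constants depending also on $\eta$,
$$e_n^2\asymp\min\Big\{R^2,\ \Big(\frac{\sigma^2}{\rho}+\frac{\pi R^2}{\rho^2}\Big)\frac{s\log(ep/s)}n\Big\}.$$

Here are three consequences for fixed $\rho<1$.

- In phase (a) the rate is $\sigma^2(s+\log p)/(n\rho^s)$. The signal norm is absent, and the cost of the unknown support is additive.
- If $\sigma=0$ and $\log p=n^{o(1)}$, the transition is at $s=(1+o(1))\log n/\log(1/\rho)$. Below it recovery is exact. Above it the squared error is of order $R^2\ell_s/n$, as long as $n\ge C\ell_s$.
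- The gain over (1) can be arbitrarily large. For the simulation parameters of [2] ($\pi=0.1$, $s=5$, $R^2=1.25$, $\sigma=0.05/1.96$), the variance factors $V$ and $\sigma^2\rho^{-s}$ already differ by a factor of about 140.

## 2. The estimator

Let $\eta_i$ be the indicator vector of $O_i$. Put $x_i=\eta_i\circ X_i$ and $\chi_i(J)=\rho^{-|J|}\mathbf 1\{J\subset O_i\}$. For a set $G$ of coordinates define
$$\hat\Sigma^G_{jl}=\frac1n\sum_i\chi_i(G\cup\{j,l\})X_{ij}X_{il},\qquad \hat\gamma^G_j=\frac1n\sum_i\chi_i(G\cup\{j\})X_{ij}y_i,$$
$$\hat\sigma_G^2(\beta)=\frac1n\sum_i\chi_i(G)\,(y_i-\langle x_i,\beta\rangle)^2 .$$
For fixed $G$, the first two are unbiased for $\Sigma$ and $\Sigma\theta$. The matrix $\hat\Sigma^\emptyset$ is the compensated Gram matrix of [2]. Let
$$U_{H,m}=\{u:\|u\|\le1,\ |\operatorname{supp}u\setminus H|\le m\},\qquad\|z\|_{H,m}=\sup_{u\in U_{H,m}}\langle u,z\rangle .$$
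Thus $\|z\|_{H,m}^2$ is $\|z_H\|^2$ plus the $m$ largest values $z_j^2$ with $j\notin H$.

Start from $b=0$ and $\delta=\delta_0=(2Kn^{-1}\sum_iy_i^2)^{1/2}$. If $\delta_0=0$, output $0$. Let $C_1=C_1(K)$ be large. One round is as follows.

1. Sort the coordinates by decreasing $|b_j|$. Let $H$ be the shortest initial segment with $\|b_{H^c}\|\le2\delta$. Put $h=|H|$ and $D_m=h+\ell_{m\vee1}$.

2. Call $m\in\{0,\dots,p\}$ *affordable* if one of the following holds:
$$n\rho^{h+(m\wedge2)}\ge C_1D_m\Big(1+\frac{\hat\sigma_H^2(b_H)}{\delta^2}\Big),\tag{R}$$
$$n\rho^2\ge C_1D_m\Big(1+\frac{\rho\,\hat\sigma_\emptyset^2(b_H)+\pi\|b\|^2}{\delta^2}\Big).\tag{F}$$
Take the largest affordable $m$. If it satisfies (R), use the *restricted mode* $G=H$. Otherwise use the *full mode* $G=\emptyset$.

3. With $\lambda=\delta/(24K)$, solve the convex program
$$\hat\beta\in\arg\min\{\|\beta_{H^c}\|_1:\ \|\hat\gamma^G-\hat\Sigma^G\beta\|_{H,m}\le\lambda\}.\tag{2}$$
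There is one exception. In restricted mode with $m=1$, minimize $\beta^\top\hat\Sigma^H\beta-2\langle\hat\gamma^H,\beta\rangle$ over vectors with at most one nonzero entry outside $H$. This requires solving at most $p$ linear systems.

4. Replace $b$ by $\hat\beta$ if $\hat\beta$ exists and $\|\hat\beta-b\|\le3\delta/2$. Otherwise, or if no $m$ is affordable, keep $b$. Halve $\delta$.

Program (2) is a variant of the selectors in [2, 10]. Step 4 is a form of Lepski's rule [11].

## 3. Proof of the upper bound

Fix $S\supset\operatorname{supp}\theta$ with $|S|=s$. The first lemma is the key point. When $H$ is large, few rows observe all of it, but then little of the support remains to be found. No lower bound on the nonzero $|\theta_j|$ is needed.

**Lemma 3.** Suppose $\|b-\theta\|\le\delta$. Let $H$ be as in step 1 and put $m_0=|S\setminus H|$. Then $h\le s$ and $\|b_H-\theta\|\le3\delta$. Moreover, for some $k\in\{1,\dots,s\}$,
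$$D_{m_0}\le2d_k,\qquad h+(m_0\wedge2)=s-k+1 .$$

*Proof.* Let $a_1\ge a_2\ge\cdots$ be the sorted $|b_j|$. We have $\sum_{j>s}a_j^2\le\|b_{S^c}\|^2\le\delta^2$, so $h\le s$. The bound $3\delta$ is the triangle inequality.

Put $k_0=s-h$ and $f=|H\setminus S|$, so that $m_0=k_0+f$. If $h\ge1$, minimality gives $\sum_{j\ge h}a_j^2>4\delta^2$, and hence $(k_0+1)a_h^2>3\delta^2$. Also $fa_h^2\le\delta^2$. Therefore $3f\le k_0$, which also holds if $h=0$.

If $k_0\le2$, then $f=0$ and we take $k=1$. If $k_0\ge3$, take $k=k_0-1$ and note that $m_0\le4k_0/3\le2k$. In both cases $m_0\vee1\le2k$, and the claims follow. ∎

Call $(H,m)$ *admissible* if $|H|\le s$ and $|S\setminus H|\le m\le p$. For such a pair write $D=D_m$ and $U=U_{H,2m}$. Let $\tilde\Sigma=\hat\Sigma^H$, except that when $m=1$ its off-diagonal entries in $H^c\times H^c$ are replaced by those of $\Sigma$.

**Lemma 4.** If $n\ge C$, then with probability at least $0.9$ we have $\|\theta\|\le\delta_0\le C(\|\theta\|+\sigma)$, and the following hold for all admissible $(H,m)$, all $u,v\in U$ and all $\beta$ supported on $H$.

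(a) If $\omega^2:=D/(n\rho^{h+(m\wedge2)})\le c$, then
$$|u^\top(\tilde\Sigma-\Sigma)v|\le C\omega,\qquad|\langle u,\hat\gamma^H-\tilde\Sigma\theta\rangle|\le C\omega(\sigma+\|\theta_{H^c}\|),$$
$$c\sigma-C\|\beta-\theta\|\le\hat\sigma_H(\beta)\le C(\sigma+\|\beta-\theta\|).$$

(b) If $\omega^2:=D/(n\rho^2)\le c$, then
$$|u^\top(\hat\Sigma^\emptyset-\Sigma)v|\le C\omega,\qquad|\langle u,\hat\gamma^\emptyset-\hat\Sigma^\emptyset\theta\rangle|\le C\omega(\sqrt\rho\,\sigma+\sqrt\pi\|\theta\|),$$
$$c\sigma-C\|\beta-\theta\|\le\hat\sigma_\emptyset(\beta)\le C(\sigma+\sqrt\pi\|\theta\|+\|\beta-\theta\|).$$

*Proof.* We intersect a fixed number of events, each with failure probability as small as we like. We use Bernstein's inequality [12, Theorem 2.10] in the following form. If the $W_i$ are i.i.d. and $\mathbb E|W|^r\le q(ar)^r$ for all integers $r\ge2$, then for $x\le nq$,
$$\mathbb P\Big(\Big|\frac1{nq}\sum_i(W_i-\mathbb EW)\Big|>Ca\sqrt{\frac x{nq}}\Big)\le2e^{-x}.\tag{3}$$
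Taking $W=y^2$ gives the claim on $\delta_0$.

*Step 1: union bounds.* Admissibility implies $|H\setminus S|\le|S\setminus H|\le m$. So there are at most $e^{2\ell_{m\vee1}}$ admissible $H$ for each $m$. The set $U$ is a union of at most $e^{2\ell_{m\vee1}}$ balls of dimension at most $h+2m$. Choose a $1/4$-net in each ball, with $e^{CD}$ points in all. Suprema of linear and bilinear forms over $U$ are at most twice their maxima over the nets.

Since $\ell_m\ge m$, failure probabilities $e^{-C'D}$ have a small sum over all admissible pairs and all pairs of net points, once $C'$ is large. It therefore suffices to apply (3) with $x=C'D$ to fixed $u,v$.

*Step 2: the matrices.* For $G\in\{\emptyset,H\}$, one row contributes $\sum_{e=0}^2\rho^{-|G|-e}W_e$ to $nu^\top\hat\Sigma^Gv$, where
$$W_0=\mathbf 1_{G\subset O}\,\langle X,u_G\rangle\langle X,v_G\rangle,$$
$$W_1=\mathbf 1_{G\subset O}\Big(\langle X,u_G\rangle\langle x,v_{G^c}\rangle+\langle x,u_{G^c}\rangle\langle X,v_G\rangle+\sum_{j\notin G}x_j^2u_jv_j\Big),$$
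$$W_2=\mathbf 1_{G\subset O}\sum_{j,l\notin G,\ j\ne l}x_jx_lu_jv_l .$$
We claim that $\mathbb E|W_e|^r\le\rho^{|G|+e}(Cr)^r$ for $r\ge2$. Two bounds are used:
$$\|\langle X,u\rangle\langle X,v\rangle\|_{L^r}\le Cr\|u\|\|v\|,\qquad\mathbb E\|\eta\circ v\|^r\le\rho\|v\|^r .$$
For $e=0,1$, condition on $\eta$. The diagonal sum has conditional $L^r$ norm at most $Cr\|\eta\circ v_{G^c}\|$, and the claim follows.

For $e=2$, the sum equals $4\,\mathbb E_J\langle x,u_J\rangle\langle x,v_{G^c\setminus J}\rangle$, where $J$ is a uniformly random subset of $G^c$. Apply Jensen's inequality. The masks on $G$, $J$ and $G^c\setminus J$ are independent, so we gain the factor $\rho^{|G|+2}$.

Now apply (3). In case (a) with $m=0$, only $W_0$ is present. With $m=1$, the definition of $\tilde\Sigma$ replaces $W_2$ by its mean. Both matrix bounds follow.

*Step 3: the scores.* The contribution of $\theta_G$ cancels exactly:
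$$\hat\gamma^G-\hat\Sigma^G\theta=(\hat g-\mathbb E\hat g)-(\hat\Sigma^G-\Sigma)\theta_{G^c}.$$
Here $\hat g$ is $\hat\gamma^G$ with $y$ replaced by $\xi+\langle X,\theta_{G^c}\rangle$. For $G=H$ the same identity holds with $\tilde\Sigma$.

Step 2 bounds the last term, because $\theta_{G^c}$ is a multiple of a vector in $U$. Splitting $u=u_G+u_{G^c}$ splits $\langle u,\hat g\rangle$ into two sums of the form (3). They have $a=C(\sigma+\|\theta_{G^c}\|)$, and $q=\rho^{|G|}$ and $q=\rho^{|G|+1}$ respectively. The second is absent in case (a) with $m=0$. This proves the score bound in (a), and in (b) when $\rho\le1/2$.

*Step 4: the factor $\sqrt\pi$ when $\rho>1/2$.* Put $Z_i=x_i/\rho$, $w_i=y_i-\langle Z_i,\theta\rangle$ and $a_i=\sigma+\|(1-\eta_i/\rho)\circ\theta\|$. Then
$$\hat\gamma^\emptyset-\hat\Sigma^\emptyset\theta=\frac1n\sum_i(w_iZ_i+\pi Z_i\circ Z_i\circ\theta),\qquad\mathbb E(\|a\|^2+\|w\|^2)\le Cn(\sigma^2+\pi\|\theta\|^2).$$
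The summands are centered. Let $\|z\|_*$ be the maximum of $|\langle z,u\rangle|/\sqrt D$ over admissible pairs and their net points. Symmetrization with independent signs $\epsilon_i$ gives
$$n\,\mathbb E\|\hat\gamma^\emptyset-\hat\Sigma^\emptyset\theta\|_*\le2\,\mathbb E\Big\|\sum_i\epsilon_iw_iZ_i\Big\|_*+C\pi\sqrt n\|\theta\|.$$
For the last term we used $\|\cdot\|_*\le\|\cdot\|$ and a second moment.

We split off the largest terms, as in work on multiplier processes [13]. Condition on the masks and fix $(H,m,u)$. Let $I$ index the $\lceil D\rceil\wedge n$ largest $a_i$. Off $I$, the variables $\epsilon_iw_i\langle Z_i,u\rangle$ are independent and centered, with $\psi_1$ norms at most $Ca_i\le C\|a\|/\sqrt D$. For $x\ge1$, Bernstein's inequality gives, with probability at least $1-3e^{-xD}$,
$$\Big|\sum_{i\notin I}\epsilon_iw_i\langle Z_i,u\rangle\Big|\le Cx\sqrt D\,\|a\|,\qquad\sum_{i\in I}\langle Z_i,u\rangle^2\le CxD .$$
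Apply Cauchy–Schwarz on $I$ and take the union bound of Step 1. For all $x\ge C$, with probability at least $1-e^{-x/2}$,
$$\Big\|\sum_i\epsilon_iw_iZ_i\Big\|_*\le Cx(\|a\|+\|w\|).$$
So the ratio of this norm to $\|a\|+\|w\|$ has bounded second moment. By Cauchy–Schwarz, the norm has expectation at most $C\sqrt n(\sigma+\sqrt\pi\|\theta\|)$. Markov's inequality gives the score bound in (b).

*Step 5: the residuals.* By (3) and Step 1, $n^{-1}\sum_i\chi_i(G)\langle x_i,u\rangle^2\le C$ on $U$. Hence $|\hat\sigma_G(\beta)-\hat\sigma_G(\theta)|\le C\|\beta-\theta\|$. The residual at $\theta$ is $\xi_i+\mu_i$, where $\mu_i=\langle X_i,(1-\eta_i)\circ\theta\rangle$.

For $G=H$, the mean of $\hat\sigma_H^2(\theta)$ lies in $[\sigma^2,\sigma^2+C\|\theta_{H^c}\|^2]$. By (3), its deviation is at most $C\omega(\sigma^2+\|\theta_{H^c}\|^2)$. Since $\|\theta_{H^c}\|\le\|\beta-\theta\|$, this proves (a).

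For $G=\emptyset$, Markov's inequality gives $\hat\sigma_\emptyset^2(\theta)\le C(\sigma^2+\pi\|\theta\|^2)$. Also $\|\xi+\mu\|^2\ge\|\xi\|^2-\langle\xi,\mu/\|\mu\|\rangle^2$, where the last term is read as $0$ if $\mu=0$. That term has mean at most $\sigma^2$, because $\mu$ is independent of $\xi$. Thus $\hat\sigma_\emptyset(\theta)\ge\sigma/2$ with high probability when $n\ge C$. ∎

**Lemma 5.** Let $\varepsilon\le R$ and $n\ge C_2N(\varepsilon)$, with $C_2$ large compared with $C_1$. On the event of Lemma 4, if $\|b-\theta\|\le\delta$ and $\delta\ge\varepsilon/4$, then $\hat\beta$ exists and $\|\hat\beta-\theta\|\le\delta/2$.

*Proof.* We first show that $m_0$ is affordable. Take $k$ from Lemma 3. By the definition of $N$, one of two cases holds.

- Suppose $n\ge C_2d_k\rho^{-(s-k+1)}B$. Then $n\rho^{h+(m_0\wedge2)}\ge C_2D_{m_0}B/2$. By Lemma 4(a), the bracket in (R) is at most $CB$. So (R) holds.
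- Suppose $n\ge C_2d_kA$. Since $\varepsilon\le R$, we have $\rho^2A\ge\rho^2+\pi\ge3/4$, so Lemma 4(b) applies. Together with $\|b\|\le R+\delta$, it bounds the bracket in (F) by $C\rho^2A$. So (F) holds.

The selected $m$ is therefore at least $m_0$, and $(H,m)$ is admissible. Let $\bar\Sigma$ be $\tilde\Sigma$ in restricted mode and $\hat\Sigma^\emptyset$ in full mode. Affordability makes the corresponding part of Lemma 4 applicable, and it gives $\sigma\le C(\hat\sigma_G(b_H)+\delta)$. Also $\|\theta_{H^c}\|\le3\delta$ and $\|\theta\|\le\|b\|+\delta$. For large $C_1$, affordability thus implies
$$|u^\top(\bar\Sigma-\Sigma)v|\le\frac1{18K},\qquad|\langle u,\hat\gamma^G-\bar\Sigma\theta\rangle|\le\lambda\qquad(u,v\in U_{H,2m}).\tag{4}$$

Put $\Delta=\hat\beta-\theta$. When (2) is used, $\bar\Sigma=\hat\Sigma^G$ and $\theta$ is feasible. Hence
$$\|\Delta_{(H\cup S)^c}\|_1\le\|\Delta_{S\setminus H}\|_1\le\sqrt m\,\|\Delta\|.$$
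Split $\Delta$ into $\Delta_{H\cup S}$ and successive blocks of $m$ remaining entries, in decreasing order of magnitude. If $m=0$, the remaining entries vanish. Each piece is a multiple of a vector in $U_{H,m}$. The blocks after the first have total norm at most $\|\Delta_{(H\cup S)^c}\|_1/\sqrt m$, so the norms of all pieces sum to at most $3\|\Delta\|$. Since $\|\bar\Sigma\Delta\|_{H,m}\le2\lambda$,
$$\frac{\|\Delta\|^2}K\le\Delta^\top\Sigma\Delta\le6\lambda\|\Delta\|+\frac{9\|\Delta\|^2}{18K}.$$
Thus $\|\Delta\|\le12K\lambda=\delta/2$.

In the exceptional case, replacing $\hat\Sigma^H$ by $\tilde\Sigma$ does not change the objective on the feasible set, which contains $\theta$. By (4), the objective is strictly convex on each feasible subspace, so a minimizer exists. The vector $\Delta$ is a multiple of a vector in $U_{H,2}$. Optimality and (4) give
$$\|\Delta\|^2/(2K)\le\Delta^\top\tilde\Sigma\Delta\le2\langle\Delta,\hat\gamma^H-\tilde\Sigma\theta\rangle\le2\lambda\|\Delta\|,$$
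so $\|\Delta\|\le4K\lambda\le\delta/2$. ∎

**Proof of Theorem 1, part 1.** Work on the event of Lemma 4, which does not depend on $\varepsilon$. Initially $\|b-\theta\|\le\delta_0$. While $\delta>\varepsilon/4$, Lemma 5 shows that the update is accepted and that $\|b-\theta\|\le\delta$ is preserved. Let $\delta_*$ be the first value of $\delta$ that is at most $\varepsilon/4$. By step 4, all later moves have total length at most $3\delta_*$. The error therefore stays at most $4\delta_*\le\varepsilon$. ∎

## 4. Proof of the lower bounds

Throughout, $\varepsilon\le cR$, $n^*=n^*(\varepsilon)$, $A_1=\pi R^2/(\rho^2\varepsilon^2)$, and $s_0$ is a large absolute constant.

**Proposition 6.**

- **(L1)** $n^*\ge c\max\{s,\ 1/\rho,\ \ell_s\sigma^2/(\rho\varepsilon^2)\}$.
- **(L2)** For $1\le k<s$: $\ n^*\ge c\,\ell_k\min\{A_1,\ \rho^{-(s-k+1)}\sigma^2/\varepsilon^2\}$.
- **(L3)** $n^*\ge c\,s\min\{A_1,\ \rho^{-s}B\}$.
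- **(L4)** For $s\ge s_0$ and $1\le k\le s/2$: $\ n^*\ge c\min\{\ell_kA_1,\ s\rho^{-(s-k)}\}$.

### 4.1 Tools

By data processing, $\mathrm{KL}(P\|Q)$ is at least $P(E)\log(1/Q(E))$ minus the binary entropy of $P(E)$. Hence
$$P(E)\ge0.8,\quad Q(E)\le1/2\quad\Longrightarrow\quad\mathrm{KL}(P\|Q)\ge0.07\log(1/Q(E)).\tag{5}$$

We use the sparse Varshamov–Gilbert bound (see, e.g., [14]). For $k\le s$, any set of at least $p/2$ coordinates supports a family $\mathcal F_k$ of $k$-sparse unit vectors with pairwise distances at least $c_0$, with $|\mathcal F_k|\ge2$ and $\log|\mathcal F_k|\ge c\ell_k$.

The next lemma gives a prior that a few noiseless measurements cannot determine.

**Lemma 7.** There is $L_0\ge1$ such that, for all large $\nu$, some law $\mu$ on $\{g\in\mathbb R^\nu:\|g\|=1,\ \|g\|_\infty\le L_0/\sqrt\nu\}$ has the following properties. For every orthogonal projection $\Pi$ of rank $m\le\nu/2$:

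(a) $\mu(\|\phi(\Pi g)-g\|\le1/8)\le e^{-c\nu}$ for every measurable $\phi$.

(b) $\Pi g$ has density at most $C^\nu\nu^{m/2}$ on the range of $\Pi$.

*Proof.* Start with the uniform law $\mu_0$ on the sphere. Given $\Pi g$, the vector $g-\Pi g$ is uniform on a sphere in a space of dimension at least $\nu/2$. Its radius is at least $1/2$, except with probability $Ce^{-c\nu}$. A ball of radius $1/8$ meets such a sphere inside a cap of measure at most $e^{-c\nu}$. This proves (a) for $\mu_0$. The explicit density of $\Pi g$, proportional to $(1-\|z\|^2)^{(\nu-m)/2-1}$, is at most $\nu^{m/2}$.

Let $\mu$ be $\mu_0$ conditioned on $\|g\|_\infty\le L_0/\sqrt\nu$. Write $g$ as a normalized standard Gaussian vector. All its Gaussian coordinates are at most $L_0/2$ in absolute value with probability $e^{-\kappa\nu}$, where $\kappa\to0$ as $L_0\to\infty$. Given this, their norm exceeds $\sqrt\nu/2$ with probability at least $1/2$. Thus $\mu\le2e^{\kappa\nu}\mu_0$. Take $L_0$ large. ∎

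**Proof of (L1).** Take $X\sim N(0,I)$ and Gaussian noise. The laws under $\theta=\pm Re_1$ are within $n\rho$ in total variation, so $n^*\ge c/\rho$.

For $s\ge s_0$, take $\theta=Rg$ with $g\sim\mu$ on $\mathbb R^s$. Given the design, masks and noise, the data depend on $g$ through $n$ linear forms. Lemma 7(a) gives $n^*>s/2$.

Finally take $\theta=\varepsilon'f$, with $f$ uniform on $\mathcal F_s$ and $\varepsilon'=3\varepsilon/c_0$. Compare with the law under which $y\sim N(0,\sigma^2+\varepsilon'^2)$ is independent of $X$. A row with observed set $O$ has divergence
$$\frac12\log\frac{\sigma^2+\varepsilon'^2}{\sigma^2+\varepsilon'^2(1-\|f_O\|^2)}\le\frac{\varepsilon'^2\|f_O\|^2}{2\sigma^2}.$$
Its mean is at most $C\rho\varepsilon^2/\sigma^2$. Apply (5) to the event that $f$ is identified. ∎

### 4.2 A family that hides the perturbation

The remaining bounds are trivial if $\pi=0$, so assume $\pi>0$. We vary $\Sigma$ and $\theta$ together, an idea used in [5].

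Fix $0\le k<s$ and a set $H=H_1\sqcup H_2$ of size $h=s-k$, with $|H_1|\ge h/2$. Let $u$ and $u'$ be the normalized indicator vectors of $H$ and $H_1$. Put $\alpha=\langle u,u'\rangle\ge2^{-1/2}$ and $L=2L_0$.

Call a unit vector $v$ *allowed* if it vanishes on $H_1$, is orthogonal to $u$, has $|v_j|\le L/\sqrt h$ on $H_2$, and has at most $k$ nonzero entries outside $H$. With $r=R/2$ and $t=C_0\varepsilon/R$, define
$$\Sigma_v=I-t(u'v^\top+vu'^\top),\qquad\theta_v=r\Sigma_v^{-1}u=ru+\frac{r\alpha(t^2u'+tv)}{1-t^2}.$$
An $\varepsilon$-accurate estimate of $\theta_v$ gives an estimate $\hat v$ with error at most $3/C_0$. Fix $C_0$ so that this is less than $\min\{1/8,c_0/4\}$. Then take $\varepsilon/R$ small enough that $t\le1/(4L)$. The vector $\theta_v$ is $s$-sparse, has norm at most $R$, and has entries at least $r/(2\sqrt h)$ on $H$. The spectrum of $\Sigma_v$ lies in $[1/2,2]$.

Let $X\sim N(0,\Sigma_v)$ and $\xi\sim N(0,\sigma^2)$. Then
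$$\operatorname{Cov}(X,y)=ru,\qquad\tau^2:=\operatorname{Var}y=\sigma^2+r^2\Big(1+\frac{\alpha^2t^2}{1-t^2}\Big)\le\sigma^2+2r^2 .$$
Neither depends on $v$. The *reference law* is the centered Gaussian law with these two moments and $\operatorname{Cov}X=I$. Let $\mathcal K_v(O)$ be the divergence of the law of $(X_O,y)$ from its reference law.

**Lemma 8.** For allowed $v$,
$$\mathbb E\big[\mathcal K_v(O)\mathbf 1\{H\not\subset O\}\big]\le C/A_1 .$$
If $H\subset O$ and $\sigma>0$, then $\mathcal K_v(O)\le C(t^2+\varepsilon^2/\sigma^2)\|v_O\|^2$. If $v_O=0$, then $\mathcal K_v(O)=0$.

*Proof.* Put $\varphi=r^2/\tau^2<1$, $q=\|u_O\|^2$, $q_1=\|u'_O\|^2$ and $q_2=|O\cap H_2|/h$. The two laws have the same marginal for $y$ and the same conditional mean of $X_O$ given $y$. The conditional covariances are
$$\Gamma=I-\varphi u_Ou_O^\top,\qquad\Gamma_v=\Gamma-t(u'_Ov_O^\top+v_Ou_O'^\top).$$
With $M=\Gamma^{-1/2}(\Gamma_v-\Gamma)\Gamma^{-1/2}$, we have $2\mathcal K_v(O)=\operatorname{tr}M-\log\det(I+M)$. This vanishes if $v_O=0$. Set
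$$w=\det\Gamma=1-\varphi q,\qquad w_0=\max\{1-q,\ \sigma^2/\tau^2\}\le w,$$
$$z=v_O^\top\Gamma^{-1}v_O=\|v_O\|^2+\varphi\langle u_O,v_O\rangle^2/w,\qquad\vartheta=t^2q_1z/w .$$
Since $\|\Gamma^{-1}\|_{\rm op}\le1/w$, both $\|M\|_F$ and $|\operatorname{tr}M|$ are at most $2\sqrt\vartheta$. If $\vartheta\le1/16$, then $\mathcal K_v(O)\le\|M\|_F^2/2\le2\vartheta$.

For larger $\vartheta$ we bound the determinant directly. We have $\det(\Sigma_v)_{OO}=1-t^2q_1\|v_O\|^2\ge1/2$, and
$$\operatorname{Var}(y\mid X_O)\ge\sigma^2+\tfrac12\|(\theta_v)_{O^c}\|^2\ge\sigma^2+r^2(1-q)/8 .$$
Hence $\det\Gamma_v=\det(\Sigma_v)_{OO}\operatorname{Var}(y\mid X_O)/\tau^2\ge w_0/32$. If $\vartheta>1/16$, it follows that $\mathcal K_v(O)\le\sqrt\vartheta+\frac12\log(32w/w_0)\le C\vartheta w/w_0$. In both cases,
$$\mathcal K_v(O)\le Ct^2q_1z/w_0.\tag{6}$$

If $H\subset O$, then $z=\|v_O\|^2$, and (6) gives the second claim.

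Now let $q<1$. We have $|\langle u_O,v_O\rangle|\le Lq_2$. Since $u\perp v$, also $|\langle u_O,v_O\rangle|\le L(1-q)$. So $z\le\|v_O\|^2+L^2q_2$. Consequently $q_1z$ is at most a weighted sum of indicators $\mathbf 1\{j,l\in O\}$, with $j\in H_1$, $l\notin H_1$ and total weight at most $1+L^2$.

Each such event has probability $\rho^2$. Given it, $T=h(1-q)$ is $\mathrm{Bin}(h',\pi)$ with $h'+1\ge h/2$. Thus
$$\mathbb E\big[T^{-1}\mathbf 1\{T\ge1\}\big]\le2\,\mathbb E(T+1)^{-1}\le\frac2{(h'+1)\pi}\le\frac4{h\pi}.$$
By (6), the expectation in the first claim is at most $Ct^2\rho^2/\pi\le C/A_1$. ∎

### 4.3 Proof of (L2)–(L4)

**(L2).** We may assume $\sigma>0$. Take $H_2=\emptyset$ and $v$ uniform on $\mathcal F_k$, supported off $H$. Since $h\ge1$, we have $\rho^{h+1}t^2\le C/A_1$. By Lemma 8, the divergence of the sample from the reference is at most
$$Cn\big(1/A_1+\rho^{h+1}\varepsilon^2/\sigma^2\big).$$
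Apply (5) to the event that $v$ is identified.

**(L3) for $s<s_0$.** The case $s=1$ follows from (L1). For $s\ge2$, by (L2) with $k=1$, it remains to prove $n^*\ge c\min\{A_1,\rho^{-s}\}$. Take $k=1$, $H_2=\emptyset$ and $v=\pm e_j$ with $j\notin H$. Replace each row with $H\cup\{j\}\subset O$ by a reference row. This changes either law by at most $n\rho^s$ in total variation. The modified laws have divergence at most $Cn/A_1$ from the reference. Pinsker's inequality gives the claim.

**A second comparison law.** From now on $s\ge s_0$ and $k\le s/2$. Put $\nu=\lfloor h/4\rfloor$, and let $H_2$ consist of $\nu$ disjoint pairs $\{j,l\}$. The vectors $(e_j-e_l)/\sqrt2$ identify $\mathbb R^\nu$ with a subspace $\mathcal V\perp u$. Draw $g\sim\mu$ in $\mathcal V$.

If $k=0$, put $v=g$. Otherwise put $v=(g+f)/\sqrt2$, with $f$ independent and uniform on $\mathcal F_k$, supported off $H$. In both cases $v$ is allowed.

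Call a row *complete* if $H\subset O_i$, and reveal all of $X_i$ in complete rows. Let $P$ be the joint law of $v$ and the data. Define $Q$ with the same prior and masks, as follows:

- Incomplete rows follow the reference law.
- Complete rows have $X_i\sim N(0,I)$ and $y_i=\langle X_i,\theta_v\rangle+\xi_i$.

A complete row contributes divergence $-\frac12\log(1-t^2)\le t^2$. By Lemma 8,
$$\mathrm{KL}(P\|Q)\le Cn/A_1,\tag{7}$$
even when $\sigma=0$.

Let $m$ be the number of complete rows and $\Xi$ their design matrix. Under $Q$, the masks, the incomplete rows, $\Xi$ and the noise in the complete rows are jointly independent of $v$. Given these, the data depend on $v$ only through $\Xi v$. If $n\rho^h\le cs$, Markov's inequality gives $P(m\le\nu/2)\ge0.97$.

**(L3) for $s\ge s_0$.** Take $k=0$, and suppose an $\varepsilon$-accurate estimator exists with $n\rho^s\le cs$. The event $E=\{\|\hat v-v\|\le1/8,\ m\le\nu/2\}$ has $P(E)\ge0.8$. Lemma 7(a) gives $Q(E)\le e^{-c\nu}$. By (5) and (7), $n\ge csA_1$. Hence $n^*\ge cs\min\{A_1,\rho^{-s}\}$.

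If $\sigma>0$, we can instead compare with the law in which every row is a reference row. The divergence is then at most $Cn(1/A_1+\rho^s\varepsilon^2/\sigma^2)$. Using (5) and Lemma 7(a) with $\Pi=0$ gives $n^*\ge cs\min\{A_1,\rho^{-s}\sigma^2/\varepsilon^2\}$. The two bounds together give (L3).

**(L4).** If $\ell_k\le C_3s$, the claim follows from (L3). So let $\ell_k>C_3s$ with $C_3$ large, and suppose an $\varepsilon$-accurate estimator exists with $n\rho^h\le cs$. It gives an estimator $\hat f$ with $P(\hat f=f)\ge0.9$. Let $E$ be the event that:

- $\hat f=f$, $m\le\nu/2$ and $\|\Xi v\|^2\le100m$;
- all $m$ singular values of $\Xi$ restricted to $\mathcal V$ are at least $\sqrt\nu/5$.

Under $P$, this restriction is a standard Gaussian $m\times\nu$ matrix. Its least singular value is below $\sqrt\nu-\sqrt m-x$ with probability at most $e^{-x^2/2}$ [15]. Also $v^\top\Sigma_vv=1$. Hence $P(E)\ge0.8$.

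Under $Q$, condition as above, with $m$ and $\Xi$ satisfying the size and singular-value requirements. Then $\hat f$ is a function of $\zeta=\Xi(g+f)$. By Lemma 7(b), the density of $\zeta$ given $f$ is at most $C^\nu\nu^{m/2}(5/\sqrt\nu)^m\le(5C)^\nu$. On $E$, the vector $\zeta$ lies in the ball of radius $\sqrt{200m}$ in $\mathbb R^m$, whose volume is at most $C^m$. The sets $\{\zeta:\hat f(\zeta)=f\}$ are disjoint. Therefore
$$Q(E)\le C^\nu/|\mathcal F_k|\le e^{-c\ell_k}.$$
This also covers $m=0$, when $\hat f$ is independent of $f$. Now (5) and (7) give $n\ge c\ell_kA_1$. This completes the proof of Proposition 6. ∎

### 4.4 Proof of Theorem 1, parts 2 and 3

The upper bounds follow from part 1. Put $T_k=\min\{A_1,\rho^{-(s-k+1)}B\}$. We have $A=1+\sigma^2/(\rho\varepsilon^2)+A_1$ and $d_k\le2\ell_s$. So (L1) and (L3) give
$$N\le2\ell_s+Cn^*+\max_k\ell_kT_k.\tag{8}$$

Let $\varepsilon\le\sigma$. Then $\ell_s\le Cn^*$ by (L1), and $B\le2\sigma^2/\varepsilon^2$. Hence $\ell_kT_k\le Cn^*$, by (L2) if $k<s$ and by (L1) if $k=s$. This proves part 2.

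Let $\varepsilon>\sigma$, so that $B\le2$. We claim that $\ell_kT_k\le C(d/s)n^*$. If $k\le k_\pi$ or $s<s_0$, then $\ell_k\le Cd$ and (L3) applies.

Otherwise $k\ge2$ and $k_\pi\ge1/(2\pi)$. Put $k'=\lfloor k/2\rfloor$ and $j=k-k'$. Since $\pi j\rho^{j-1}\le1$,
$$\ell_k\le3\ell_{k'},\qquad\ell_k\le kd/k_\pi\le4\pi jd\le4d\rho^{-(j-1)}.$$
Thus $\ell_kT_k\le8(d/s)\min\{\ell_{k'}A_1,\ s\rho^{-(s-k')}\}$, and (L4) proves the claim. By (8),
$$N\le2\ell_s+C(d/s)\,n^*.\tag{9}$$
Since $d\le2\ell_s$ and $n^*\ge cs$, we obtain $N\le Cn^*\log(ep/s)$.

Finally, suppose also that $\rho\ge1/2$ and $N\ge sp^a$. If $p$ is bounded in terms of $a$, the last bound suffices. Otherwise use
$$N\le2d_s\rho^{-s}\le4s\log(ep)\,e^{2\pi s},$$
which forces $\pi s\ge(a/4)\log p$. Then $d/s\le1+\log(ep)/(\pi s)$ is bounded in terms of $a$, and $2\ell_s\le N/2$. Inequality (9) completes the proof. ∎

## 5. Proof of Corollary 2

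The zero estimator always gives $e_n\le R$.

(a) For $k>k_\pi$ we have $d_k\rho^{k-1}\le2\pi k\rho^{k-1}d\le2d$. For $k\le k_\pi$ we have $d_k\le d$. So $N(\varepsilon)\le2d\rho^{-s}B$, and part 1 of Theorem 1 gives the upper bound. If $\sigma=0$, this applies to every $\varepsilon>0$ on the same event, so the iterates converge geometrically to $\theta$.

For the lower bound let $\sigma>0$, and take $\varepsilon^2=c'\min\{R^2,\sigma^2d/(n\rho^s)\}\le\sigma^2$. Use the term $k=k_\pi$ of $N$. Since $\rho^{k_\pi-1}\ge1/e$ and $V\ge\sigma^2\rho^{-s}/3$,
$$N(\varepsilon)\ge\frac{d\sigma^2}{3\rho^s\varepsilon^2}\ge\frac n{3c'}.$$
For small $c'$, part 2 gives $n^*(\varepsilon)>n$.

(b) The upper bound follows from $N\le2\ell_sA$. For the lower bound take $\varepsilon^2=c'\min\{R^2,V\ell_s/n\}$ and $k=\lfloor\eta s\rfloor$, so that $\ell_k\ge\eta\ell_s/2$. If $\sigma^2/\rho\ge V/2$, use (L1). Otherwise $\ell_kA_1\ge\eta n/(4c')$. Use (L2) if $\sigma^2\rho^{-(1-\eta)s}\ge V$, and (L4) if $n\rho^{(1-\eta)s}\le cs$. In each case $n^*(\varepsilon)>n$ for small $c'$. ∎
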